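# Sharp thresholds for surjectivity and equidistribution of $x^ay^b$ on finite simple groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bandman and Garion showed that $x^ay^b$ is surjective on $\mathrm{PSL}_2(q)$ once the group has order $\gg m^{3/2}$, where $m=\max(a,b)$. For arbitrary finite simple groups the best known threshold is $m^{8m^2}$, due to Guralnick and Tiep. We show that the true threshold is $m^{(2+o(1))\log\log m}$, and that it is polynomial in $m$ for groups of Lie type, uniformly in the rank. We also determine how fast $m$ may grow with the group before equidistribution can fail.

## 1. Introduction

Throughout, simple groups are finite and non-abelian, $a,b$ are positive integers, and $m=\max(a,b)\ge2$. We write $\omega(N)$ for the number of distinct prime factors of $N$. Let $\Delta(G;a,b)$ be the total variation distance between the uniform distribution on $G$ and the distribution of $x^ay^b$, for independent uniform $x,y\in G$. Almost equidistribution means $\Delta\to0$.

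### Previous results

Bandman and Garion [BG] determined exactly when $x^ay^b$ is surjective on $\mathrm{PSL}_2(q)$. They deduced surjectivity when $|\mathrm{PSL}_2(q)|>\frac{3\sqrt3}{2}m^{3/2}$. They also proved almost equidistribution, with error $O(m^2/q)$. For general simple groups, the best results known to us are as follows.

* Larsen, Shalev and Tiep [LST1] proved surjectivity on all sufficiently large simple groups. Guralnick and Tiep [GT] showed that $|G|\ge m^{8m^2}$ suffices. They also bounded the width of $x^m$ on any simple group by $80m\sqrt{2\log_2m}+56$.
* Guralnick, Liebeck, O'Brien, Shalev and Tiep [GLOST] proved surjectivity on all simple groups when $\omega(ab)\le2$. By [GLOST] and Larsen–Tiep [LT], surjectivity holds once the rank or degree exceeds some function of $\omega(ab)$.
* Larsen and Shalev [LS2] proved almost equidistribution on all simple groups for *fixed* $a,b$. This was extended to other fixed words in [LST2].

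### New results

Let $\mathcal N(m)$ be the largest order of a simple group on which some word $x^ay^b$ with $a,b\le m$ is not surjective. Define $\mathcal N_=(m)$ in the same way, with $a=b$.

**Theorem A.** As $m\to\infty$,
$$\mathcal N(m)=m^{(2+o(1))\log\log m},\qquad \mathcal N_=(m)=m^{(4/3+o(1))\log\log m}.$$

This follows from the next two theorems and the classification of finite simple groups.

**Theorem B.** Let $\varepsilon>0$ and $n\ge n_0(\varepsilon)$. Then $x^ay^b$ is surjective on $A_n$ if
$$ab\le e^{(1-\varepsilon)n}\qquad\text{or}\qquad \operatorname{lcm}(a,b)\le e^{(3/4-\varepsilon)n}.$$
Both constants are sharp. There are $a,b=e^{(1/2+o(1))n}$ for which no $3$-cycle is a value, and there are $a=b=e^{(3/4+o(1))n}$ for which the word is not surjective.

**Theorem C.** There is an absolute constant $C$ such that $x^ay^b$ is surjective on a simple group $G$ of Lie type whenever
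$$|G|>m^C\qquad\text{or}\qquad \operatorname{rank}G>C\,\omega(ab).$$

The groups $\mathrm{PSL}_2(q)$ show that the polynomial bound is optimal up to the value of $C$, which we do not determine.

**Theorem D.**

1. For simple groups of Lie type, $\Delta(G;a,b)\to0$ whenever $\log m/\log|G|\to0$. This fails in the range $m\le|G|^\gamma$, for every fixed $\gamma>0$. In bounded rank over $\mathbb F_q$, the condition $m=o(q)$ suffices.
2. Let $0<\varepsilon<\frac12$ and
$$L(n)=\frac{\log n\,\log\log\log n}{\log\log n}.$$
If $\log\log m\le(\frac12-\varepsilon)L(n)$, then $\Delta(A_n;a,b)\to0$ as $n\to\infty$. There are $m=m(n)$ with $\log\log m\le(\frac12+\varepsilon)L(n)$ and $\Delta(A_n;m,m)\to1$.

**Corollary E.** The largest width of a word $x^k$, $k\le m$, on a simple group on which it is not a law has order of magnitude $\sqrt{\log m}$.

## 2. Alternating groups

For a permutation $z$, let $s=s(z)$ be the number of moved points and $c=c(z)$ the number of nontrivial cycles. Then $c\le s/2$, and $z$ is even exactly when $s+c$ is even. We use the following extension of a theorem of Bertram.

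**Lemma 2.1** ([HKL, Theorem 7]). Let $z\in S_n$ and $2\le p,q\le n$. Then $z$ is a product of a $p$-cycle and a $q$-cycle if and only if either it is a disjoint product of two such cycles, or
$$p+q\equiv s+c\pmod 2,\qquad p+q\ge s+c,\qquad |p-q|\le s-c.$$

Since $xy=y(y^{-1}xy)$, the order of the two cycle types in a factorization is irrelevant.

### 2.1. Factorizations with several cycles

**Lemma 2.2.** Let $h_1,\dots,h_k$ be real numbers with sum $n$, and let $p_i\ge q_i$ be odd positive integers with
$$p_i+20\le h_i\le\tfrac23(p_i+q_i)-20 .$$
Let $z\in A_n$ have $f$ fixed points. Suppose that for each $i$, either $p_i=q_i$ or $f\le h_i-2(p_i-q_i)-20$. Then $z=xy$, where the nontrivial cycles of $x$ have lengths $p_1,\dots,p_k$ and those of $y$ have lengths $q_1,\dots,q_k$.

*Proof.* The hypotheses force $q_i\ge120$. We may replace $z$ by any $S_n$-conjugate. Arrange that its cycles, including fixed points, are intervals of $\{1,\dots,n\}$, with the cycles of even length first. Call $\{t,t+1\}$ a *link* if both points lie in the same cycle. The total number of links is $s-c$, which is even.

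*Cutting.* We allow two kinds of cut, in each case requiring an even number of links to the left of the cut:

* a gap between two consecutive cycles;
* a point $w$ such that $w-2,\dots,w+2$ lie in one cycle. Here the link $\{w-1,w\}$ counts as lying to the left.

Any $11$ consecutive points contain a cut. Indeed, if six of them lie in one cycle, the third or fourth of six consecutive such points is a cut. Otherwise the points include a whole cycle and its two neighbouring points. If this cycle has even length, it has an odd number of links, so one of its two ends is a cut. If it has odd length, both ends are cuts, because the cycles of even length all precede it and are even in number.

For $1\le i<k$, choose a cut among the $11$ points following $\lfloor h_1+\dots+h_i\rfloor$. Put $e_i=1$ if this cut is a point $w_i$, and $e_i=0$ otherwise. Put $e_0=e_k=0$. The cuts divide the points other than the $w_i$ into intervals $B_1,\dots,B_k$ with $\big||B_i|-h_i\big|\le12$.

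Let $z_i$ be a permutation of $B_i$ whose orbits are the nonempty intersections of the orbits of $z$ with $B_i$. Write $s_i=s(z_i)$ and $c_i=c(z_i)$. Every fixed point of $z_i$ is fixed by $z$. Counting links between consecutive cuts gives $s_i-c_i\equiv e_{i-1}+e_i\pmod2$.

*Factoring.* Put $p_i'=p_i-e_i$ and $q_i'=q_i-e_{i-1}$. Both are at most $|B_i|$. Moreover $p_i'+q_i'\equiv s_i+c_i\pmod 2$, and
$$p_i'+q_i'\ge\tfrac32(h_i+20)-2\ge\tfrac32|B_i|\ge s_i+c_i .$$
We also have $|p_i'-q_i'|\le s_i-c_i$. If $p_i=q_i$, this follows from parity, since the left side is at most $1$. Otherwise
$$s_i-c_i\ge\tfrac12(|B_i|-f)\ge p_i-q_i+4.$$
By Lemma 2.1, $z_i=x_iy_i$, where $x_i$ is a $p_i'$-cycle and $y_i$ is a $q_i'$-cycle on $B_i$.

The supports of $x_i$ and $y_i$ intersect, since $p_i'+q_i'>|B_i|$. Hence every nontrivial cycle of $z_i$ meets both supports: a cycle missing the support of one factor would equal the other factor.

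*Gluing.* Suppose $e_i=1$. The last cycle of $z_i$ and the first cycle of $z_{i+1}$ are nontrivial. Choose $u_i$ in the former moved by $x_i$, and $v_i$ in the latter moved by $y_{i+1}$. Set
$$x=\prod_{e_i=1}(u_i\;w_i)\cdot x_1\cdots x_k,\qquad y=y_1\cdots y_k\cdot\prod_{e_i=1}(v_i\;w_i).$$
These have the required cycle types.

The product $xy$ is obtained from $z_1\cdots z_k$ by multiplying by the displayed transpositions. Each joins a different pair of adjacent intervals, so each multiplication merges two cycles. The resulting orbits are exactly those of $z$. Thus $xy$ is conjugate to $z$. ∎

### 2.2. Surjectivity in Theorem B

Give a prime $p\le n$ the *position* $p/n$ and the *weight* $(\log p)/n$. By the prime number theorem, the primes with position in an interval $I\subseteq[0,1]$ have total weight $|I|+o(1)$, uniformly in $I$.

Let $P$ and $Q$ be the sets of odd primes $\le n$ not dividing $a$ and $b$ respectively, and let $R=P\cap Q$. A permutation whose nontrivial cycle lengths lie in $P$ is an $a$-th power in $A_n$, and likewise for $Q$ and $b$. Fix $1\ne z\in A_n$. It suffices to factor $z$ using cycle lengths from $P$ in one factor and from $Q$ in the other.

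Call an odd prime $r$ *suitable for $n$* if $r+20\le n/k\le\frac43r-20$ for some integer $k\ge1$. If $R$ contains a suitable prime, Lemma 2.2 finishes the proof. The intervals $(\frac3{4k},\frac1k)$ cover all but one point of $(0,1)\setminus([\frac13,\frac38]\cup[\frac12,\frac34])$. So we may assume:

$(*)$ Apart from a set of weight $o(1)$, the primes of $R$ have positions in $[\frac13,\frac38]\cup[\frac12,\frac34]$.

**The hypothesis $\operatorname{lcm}(a,b)\le e^{(3/4-\varepsilon)n}$.** Here $R$ has weight at least $\frac14+\varepsilon-o(1)$. By $(*)$, it contains a prime $r_1$ with position in $[\frac13,\frac38]$. Since $\frac1{24}+\frac15<\frac14$, it also contains a prime $r_2$ with position in $[0.5,0.55]$. Then $1.08\le n/(r_1+r_2)\le1.2$. Apply Lemma 2.2 with $p_i=q_i=r_i$ and $h_i=nr_i/(r_1+r_2)$.

**The hypothesis $ab\le e^{(1-\varepsilon)n}$.** Let $\nu(I)$ be the weight of $P$ in $I$ plus the weight of $Q$ in $I$. Then $\nu([0,1])\ge1+\varepsilon-o(1)$, so one of the following cases occurs.

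*Case 1: $\nu([0,\frac12])>\frac12+\frac\varepsilon3$.*

The weight of $R$ in $[0,\frac12]$ is at least $\frac\varepsilon3-o(1)$. By $(*)$, some $r\in R$ has position in $[\frac13,\frac38]$, and this weight is at most $\frac1{24}+o(1)$. Thus $P\cup Q$ has weight at least $\frac12-\frac1{24}$ in $[0,\frac12]$. Since $0.05>\frac1{24}$, it contains a prime $p$ with position in $[0.42,0.47]$.

If $z$ has at most $n/5$ fixed points, apply Lemma 2.2 with $k=2$, $h_i=n/2$ and $(p_i,q_i)=(p,r)$. Its hypotheses hold for large $n$ because
$$\tfrac23\left(0.42+\tfrac13\right)>\tfrac12,\qquad \tfrac12-2\left(0.47-\tfrac13\right)>\tfrac15 .$$
Otherwise $z$ lies in an alternating group of degree $n'=\lfloor4n/5\rfloor$, and $r$ is suitable for $n'$, with $k=2$.

*Case 2: $\nu((\frac12,1])>\frac12+\frac\varepsilon3$.*

Now $R$ contains a prime $r>n/2$. Put $\sigma=(s+c)/n\le\frac32$. If $\sigma\le1$, then $z$ is a product of two $r$-cycles by Lemma 2.1. Assume $\sigma>1$, and note that $s-c\ge\sigma n/3$.

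Write $\max P=\alpha n$ and $\max Q=\beta n$. By symmetry, assume $\frac12<\alpha\le\beta$. Since $\nu((\frac12,1])\le\alpha+\beta-1+o(1)$, we have $\alpha+\beta>\frac32\ge\sigma$. If $\beta-\alpha\le\sigma/3$, Lemma 2.1 applies to these two primes.

Otherwise $\alpha+\sigma/3<1$, so $\alpha<\frac23$. The interval
$$J=[\max(\alpha,\sigma-\alpha),\ \alpha+\sigma/3]\subseteq(\tfrac12,1]$$
has length $\min(\sigma/3,\,2\alpha-2\sigma/3)\ge\alpha-\frac12$. If no prime of $Q$ had position in $J$, then
$$\nu((\tfrac12,1])\le(\alpha-\tfrac12)+(\tfrac12-|J|)+o(1)\le\tfrac12+o(1),$$
a contradiction. So some $q\in Q$ has position in $J$, and Lemma 2.1 applies to $\max P$ and $q$. ∎

### 2.3. Sharpness in Theorem B

For a set $S$ of primes in $(\sqrt n,n]$, put
$$a_S=\operatorname{lcm}(1,\dots,n)\Big/\prod_{p\in S}p .$$
The $a$-th power of an $\ell$-cycle has cycles of length $\ell/\gcd(\ell,a)$. Hence all cycle lengths of an $a_S$-th power in $S_n$ lie in $S\cup\{1\}$.

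*Equal exponents.* Let $S$ be the set of primes in $(n/2,\,3n/4-3]$. Then $\log a_S=(\frac34+o(1))n$, and every nontrivial $a_S$-th power is a single cycle with length in $S$. A product of $2\lfloor n/4\rfloor$ disjoint transpositions has $s+c>3n/2-6$. By Lemma 2.1, it is not a product of two $a_S$-th powers.

*Unequal exponents.* Congruence obstructions to representing a $3$-cycle also appear, for dense normal subsets, in [LST3]. Among the primes in $(\sqrt n,n]$, let
$$P=\{p\equiv1\bmod 3:\ p-2\text{ is not prime}\},\qquad Q=\{q\equiv2\bmod3\}.$$
By the prime number theorem in progressions and Brun's bound for twin primes, both $\log a_P$ and $\log a_Q$ equal $(\frac12+o(1))n$.

Suppose that a $3$-cycle $t$ equals $XY^{-1}$, where $X$ is an $a_P$-th power and $Y$ is an $a_Q$-th power. Let $O$ be the orbit of $\langle X,Y\rangle$ containing the support of $t$. It is the union of the $i$ cycles of $X$ meeting that support, and also of the $j$ such cycles of $Y$. Here $i,j\le3$ and $i\equiv j\pmod2$. If $j=3$, multiplication by $t$ merges the three cycles, so $i=1$.

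All cycle lengths of $X$ are $1\bmod3$, so $|O|\equiv i\pmod3$. Also $|O|\ge3$.

* If $j=1$, then $|O|\in Q$, so $i=2$. This contradicts parity.
* If $j=2$, then $i=2$. But $|O|$ has the form $q+1$ or $q+q'$ with $q,q'\in Q$, and neither is $2\bmod 3$.
* If $j=3$, then $|O|\in P$. Reduction modulo $3$ shows that exactly one of the three cycles of $Y$ is nontrivial. Hence $|O|-2$ is prime, contrary to the definition of $P$.

This completes the proof of Theorem B. ∎

## 3. Groups of Lie type

Put $N=ab$. We write each element as a product of two $N$-th powers. Finitely many groups can be ignored by increasing $C$.

Let $G=\mathbf G^F$ be quasisimple, where $\mathbf G$ is simple and simply connected and $F$ is a Steinberg endomorphism. Let $q$ be the absolute value of the eigenvalues of $F$ on the character lattice of an $F$-stable maximal torus. Let $U,U^-$ be opposite maximal unipotent subgroups of $G$. We use the Gauss decomposition theorem of Ellers and Gordeev [EG] in the following form.

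**(EG)** Every noncentral element of $G$ is conjugate to an element of $U^-U$.

This passes to central quotients. As in [EG], we combine it with an elementary observation.

**Lemma 3.1.** If $s$ normalizes a finite subgroup $R$ and $C_R(s)=1$, then every element of $sR=Rs$ is conjugate to $s$.

*Proof.* The map $R\to sR$, $u\mapsto u^{-1}su$, is injective. ∎

### 3.1. Bounded rank

**Lemma 3.2.** Let $\mathbf T$ be an $F$-stable maximal torus and $N\ge1$. The proportion of $t\in\mathbf T^F$ for which $t^N$ is not regular is $O(N/q)$. The implied constant depends only on the rank.

*Proof.* Let $X$ be the character lattice of $\mathbf T$. The characters trivial on $\mathbf T^F$ form the sublattice $(F-1)X$ [Ca, §3.2], and $F$ acts on $X\otimes\mathbb R$ as $q$ times an isometry.

Let $\alpha$ be a root and let $M$ be the order of the cyclic group $\alpha(\mathbf T^F)$. Then $M\alpha=(F-1)\beta$ for some $0\ne\beta\in X$. Hence $M\|\alpha\|\ge(q-1)\|\beta\|$, so $M\gg q$. The proportion of $t$ with $\alpha(t)^N=1$ is at most $N/M$. Now sum over the roots. ∎

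If $q/N$ is large in terms of the rank, the maximally split torus normalizing $U$ and $U^-$ therefore contains a regular $N$-th power $s$. For $v\in U^-$ and $u\in U$, Lemma 3.1 shows that $vu=(vs)(s^{-1}u)$ is a product of two $N$-th powers. By (EG), failure of surjectivity in bounded rank forces $q=O(N)$, and hence
$$|G|\le m^{O(1)}.\tag{1}$$

### 3.2. A product of two classes in $\mathrm{GL}_k$

For a regular semisimple element $s$ of a maximal torus $T$ of a finite reductive group, and any irreducible character $\chi$, we have [DL, §7]
$$\chi(s)=\sum_{\theta\in\operatorname{Irr}T}\langle\chi,R_T^\theta\rangle\,\theta(s).\tag{2}$$
The next lemma uses the two-torus method of [MSW] and [LST1]. It is essential for us that $j$ may be proportional to $k$.

**Lemma 3.3.** Let $K$ be a finite field, $k\ge16$, $1\le j<k/2$ and $\gcd(j,k)=1$. Let $X,Y\in\mathrm{SL}_k(K)$. Suppose the characteristic polynomial of $X$ is irreducible, and that of $Y$ has irreducible factors of degrees $j$ and $k-j$. Then every nonscalar $g\in\mathrm{SL}_k(K)$ is a product of a $\mathrm{GL}_k(K)$-conjugate of $X$ and a $\mathrm{GL}_k(K)$-conjugate of $Y$.

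*Proof.* Put $Q=|K|$. By Frobenius's formula, it suffices to show that
$$S=\sum_{\chi\in\operatorname{Irr}\mathrm{GL}_k(K)}\chi(X)\chi(Y)\overline{\chi(g)}/\chi(1)>0.$$

*Step 1: the contributing characters.* If $\chi(X)\chi(Y)\neq0$, then by (2) the semisimple class labelling the Lusztig series of $\chi$ meets tori of types $(k)$ and $(j,k-j)$. Its eigenvalues are all Galois conjugate, and their degree over $K$ divides both $k$ and $j$. So the class is scalar, and $\chi$ is a unipotent character times one of the $Q-1$ linear characters. The linear characters are trivial on $X$, $Y$ and $g$.

Unipotent characters are indexed by partitions of $k$. Their values on regular elements of a torus of type $w\in S_k$ are the corresponding character values of $S_k$ at $w$ (see [Ma, Ch. IV]). Only the hooks $(k-i,1^i)$, $0\le i<k$, are nonzero on a $k$-cycle. In $S_k$ these are the exterior powers $\zeta_i$ of the standard character, so
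$$\sum_i\zeta_i(w)(-t)^i=\frac1{1-t}\prod_{\text{cycles }\gamma\text{ of }w}(1-t^{|\gamma|}).$$
Let $\chi_i$ be the unipotent character of $(k-i,1^i)$, and put $r_i=\chi_i(g)/\chi_i(1)\in\mathbb Q$. We obtain
$$\frac S{Q-1}=\sum_{i=0}^{j-1}r_i-\sum_{i=k-j}^{k-1}r_i.\tag{3}$$

*Step 2: averages over subspaces.* Let $\mathrm{St}_i$ be the Steinberg character of $\mathrm{GL}_i(K)$. By Pieri's rule, for $1\le i<k$ the character $\chi_i+\chi_{i-1}$ is parabolically induced from $\mathrm{St}_i\otimes1$. Since $\chi_i(1)=Q^{i(i+1)/2}\binom{k-1}i_Q$, this gives
$$\rho_i=(1-\tau_i)r_i+\tau_ir_{i-1},\qquad \tau_i=\frac{Q^i-1}{Q^k-1}\le2^{i-k}.\tag{4}$$
Here $\rho_i$ is the average of $\mathrm{St}_i(g|_W)/\mathrm{St}_i(1)$ over all $i$-dimensional subspaces $W$, with value $0$ when $gW\ne W$.

The character $\mathrm{St}_i$ vanishes on nonsemisimple elements and is positive on elements diagonalizable over $K$. For semisimple $h$, we have $|\mathrm{St}_i(h)|/\mathrm{St}_i(1)=Q^{-D(h)}$, where $D(h)$ counts the unordered pairs of unequal entries in the list of eigenvalues of $h$.

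If $h$ is nonscalar, then $D(h)\ge i-1$, with equality only for multiplicities $(i-1,1)$. When $i\ge3$, such an $h$ is diagonalizable over $K$. Consequently
$$\rho_1\ge0,\qquad\rho_2\ge-\tfrac12,\qquad\rho_i\ge-2^{-i}\quad(i\ge3).\tag{5}$$

The element $g$ has at most $Q-1$ eigenspaces, all proper. So $g$ acts as a scalar on a proportion at most $(Q-1)Q^{-i}\le2^{1-i}$ of the subspaces $W$. On every other subspace the quantity being averaged has absolute value at most $2^{1-i}$. Hence $|\rho_i|\le4\cdot2^{-i}$.

*Step 3: the estimate.* We claim that $|r_i|\le16\cdot2^{-i}$ for all $i$. This holds for $r_0=1$, and for $i=k-1$ because $\chi_{k-1}=\mathrm{St}_k$. For $1\le i\le k-2$ we have $\tau_i\le\frac14$, so (4) and induction give
$$|r_i|\le\tfrac43\left(4+\tfrac14\cdot32\right)2^{-i}=16\cdot2^{-i}.$$
It follows that $|r_i-\rho_i|=\tau_i|r_i-r_{i-1}|\le48\cdot2^{-k}$. By (3) and (5),
$$\frac S{Q-1}\ge1-\frac12-\frac14-24k\,2^{-k}-32\cdot2^{-k/2}>0$$
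for $k\ge16$. ∎

### 3.3. Few degrees are lost by taking powers

For a prime power $q$, let $\Phi_e^*(q)$ be the largest divisor of $q^e-1$ composed of primes modulo which $q$ has order $e$. Put
$$E=E(q,N)=\{e\ge1:\Phi_e^*(q)\mid N\}.$$
For each $e\notin E$, fix a prime $r_e$ modulo which $q$ has order $e$, and which divides $q^e-1$ to a higher power than it divides $N$. Note that $r_e>e$.

We use the classical estimate (see [Ba])
$$\#\{e:\varphi(e)\le X\}=O(X).\tag{6}$$

**Lemma 3.4.** We have $|E|=O\big(1+\min(\omega(N),\sqrt{\log_qN})\big)$, with an absolute implied constant.

*Proof.* For $e\ge3$, the standard description of the prime divisors of cyclotomic values gives $\Phi_e^*(q)\ge\Phi_e(q)/e$. Also
$$\Phi_e(q)\ge q^{\varphi(e)}\prod_{i\ge1}(1-2^{-i})>q^{\varphi(e)}/4.$$
So $\Phi_e^*(q)\ge q^{\varphi(e)/2}$ for all $e$ beyond an absolute constant $e_0$.

The numbers $\Phi_e^*(q)$ are pairwise coprime. Hence $E'=\{e\in E:e>e_0\}$ satisfies $|E'|\le\omega(N)$ and $\sum_{e\in E'}\varphi(e)\le2\log_qN$. By (6), at least half of the $e\in E'$ have $\varphi(e)\gg|E'|$. Thus $|E'|^2\ll\log_qN$. ∎

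Let $K=\mathbb F_{q^\delta}$ with $\delta\in\{1,2\}$. Call $d$ *good* if $d\ge3$, the number $e=\delta d$ is not in $E$, and, when $e$ is even, $e/2\notin E$. At most $2|E|+2$ positive integers are not good.

**Lemma 3.5.** If $d$ is good, there is an element $\lambda_d$ of degree $d$ over $K$ such that:

1. multiplication by $\lambda_d$ on $K(\lambda_d)$ is an $N$-th power in $\mathrm{SL}_d(K)$;
2. $\lambda_d^{q^t+1}\ne1$ for all $t\ge0$.

*Proof.* Let $e=\delta d$, let $\mu\in\mathbb F_{q^e}^*$ have order $(q^e-1)/(q^\delta-1)$, and put $\lambda_d=\mu^N$. The order of $\lambda_d$ is divisible by $r_e$, and also by $r_{e/2}$ if $e$ is even. Both primes are odd. In particular $\lambda_d$ has degree $d$. As $\mu$ has norm $1$ over $K$, the first assertion holds.

If $\lambda_d^{q^t+1}=1$, then $q^t\equiv-1\pmod{r_e}$. So $e$ is even and $e/2$ divides $t$. But then $r_{e/2}$ divides both $q^t-1$ and $q^t+1$, which is impossible. ∎

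### 3.4. Classical groups

Let $G$ be $\mathrm{SL}(V)$, $\mathrm{SU}(V)$, $\mathrm{Sp}(V)$ or $\Omega(V)$. Here $V$ is a vector space over $K=\mathbb F_{q^\delta}$, with $\delta=2$ in the unitary case and $\delta=1$ otherwise. For odd-dimensional orthogonal groups we may assume that $q$ is odd. Let $n=\dim V$ in the linear case, and let $n$ be the Witt index otherwise.

**Proposition 3.6.** There is an absolute constant $C_0$ such that, if $n>C_0(1+|E|)$, every noncentral $g\in G$ is a product of two $N$-th powers.

*Proof.* *Choice of degrees.* Let $t\le2|E|+2$ be the number of positive integers that are not good. Call $k$ *usable* if it is good, $k\ge16$, and $\varphi(k)>2t+6$. By (6), only $O(1+|E|)$ positive integers are not usable. For large $C_0$ we can therefore write $n=k_1+k_2$ with $k_1\neq k_2$ both usable.

There are $\varphi(k_i)/2>t+3$ disjoint pairs $\{j,k_i-j\}$ of positive integers with $\gcd(j,k_i)=1$. Choosing first $j_1$ and then $j_2$, we find $j_i<k_i/2$ coprime to $k_i$ such that
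$$k_1,\quad j_1,\quad k_1-j_1,\quad k_2,\quad j_2,\quad k_2-j_2$$
are six distinct good integers.

*Reduction to a Levi subgroup.* In the linear case write $V=W_1\oplus W_2$ with $\dim W_i=k_i$. Otherwise take a Witt decomposition
$$V=W_1\oplus W_2\oplus V_0\oplus W_2'\oplus W_1',$$
where $W_1\oplus W_2$ is maximal totally singular, $\dim W_i=k_i$, the space $W_i'$ is dual to $W_i$, and $V_0$ is anisotropic. The group $H=\mathrm{SL}(W_1)\times\mathrm{SL}(W_2)$ embeds in $G$, acting trivially on $V_0$.

Let $R$ and $R^-$ be the unipotent radicals of the two opposite parabolic subgroups defined by this ordered decomposition. By (EG), $g$ is conjugate to $vhu$, where $v\in R^-$, $u\in R$ and $h=(h_1,h_2)\in H$, with each $h_i$ a lower unitriangular matrix times an upper unitriangular matrix. The top left entry of $h_i$ is $1$. So $h_i$ is either the identity or nonscalar.

*Factoring $h$.* Regard $X_i=\lambda_{k_i}$ and $Y_i=\operatorname{diag}(\lambda_{j_i},\lambda_{k_i-j_i})$ as elements of $\mathrm{SL}(W_i)$. All their $\mathrm{GL}(W_i)$-conjugates are $N$-th powers in $\mathrm{SL}(W_i)$. If $h_i$ is nonscalar, factor it by Lemma 3.3. If $h_i=1$, write $h_i=X_iX_i^{-1}$.

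This gives $h=ss'$, with $s,s'$ both $N$-th powers in $H$. For each of $s,s'$, the irreducible factors of the characteristic polynomial on $W_1\oplus W_2$ have distinct degrees, all at least $3$, and their roots satisfy Lemma 3.5(2).

*Lifting.* We claim that $s$ has pairwise disjoint spectra on the displayed summands of $V$. Degrees separate $W_1$ from $W_2$, $W_1'$ from $W_2'$, and $V_0$ from the rest.

The eigenvalues on $W_1'\oplus W_2'$ are $\lambda^{-1}$, or $\lambda^{-q}$ in the unitary case, where $\lambda$ is an eigenvalue on $W_1\oplus W_2$. If one of them also occurred on $W_1\oplus W_2$, it would have the same degree as $\lambda$ and so be Galois conjugate to $\lambda$. This contradicts Lemma 3.5(2), proving the claim.

An element commuting with $s$ therefore preserves every summand, so $C_{R^-}(s)=1$. Likewise $C_R(s')=1$. By Lemma 3.1, $vhu=(vs)(s'u)$ is a product of conjugates of $s$ and $s'$. ∎

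**Proof of Theorem C.** Suppose the word is not surjective. In bounded rank, (1) gives $|G|\le m^{O(1)}$, and the rank is $O(\omega(N))$ since $N\ge2$. In large rank the group is classical. Proposition 3.6 and Lemma 3.4 then give $n=O(\omega(N))$ and $n^2=O(\log_qN)$. Since the rank is $O(n)$ and $|G|\le q^{O(n^2)}$, both assertions follow. ∎

## 4. Proofs of Theorem A and Corollary E

**Proof of Theorem A.** By Theorem C, the groups of Lie type and the sporadic groups on which surjectivity fails have order $m^{O(1)}$. By Theorem B, the largest $n$ for which some word with $a,b\le m$ is not surjective on $A_n$ is $(2+o(1))\log m$. Under the restriction $a=b$, it is $(\frac43+o(1))\log m$. Finally, $\log|A_n|\sim n\log n$. ∎

**Proof of Corollary E.** By [LiS1], if $\mathcal C$ is a nontrivial conjugacy class of a simple group $G$, then $\mathcal C^t=G$ for some $t=O(\log|G|/\log|\mathcal C|)$. For groups of Lie type this bound is $O(\operatorname{rank}G)$. By Theorem C, either the width is at most $2$, or $|G|\le m^C$ and the rank is $O(\sqrt{\log m})$.

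If $x^k$ is not a law on $A_n$, some element has prime-power order $\ell\nmid k$. Then $\ell\le n$, and $\ell\le n-2$ if $\ell$ is even. Take as many disjoint $\ell$-cycles as possible, reserving two points for a parity-correcting transposition when $\ell$ is even. The $k$-th power of this element moves at least $(n-2)/2$ points. Its class has size at least $|A_n|^c$ for an absolute $c>0$, so the width is bounded. It is also bounded on the sporadic groups.

For the lower bound (compare [GT, §3]), take $G=\mathrm{SL}_n(2)$ with $n=2^e+1$, and let $k$ be $2^e$ times the odd part of $|G|$. Then $k<2^{n^2}$. Every $k$-th power has the form $1+(u-1)^{n-1}$ with $u$ unipotent, and so fixes a hyperplane pointwise. An element with no nonzero fixed vector needs at least $n$ such factors. Choose $e$ maximal with $2^{n^2}\le m$. ∎

## 5. Equidistribution

As in [LS2], we show that typical powers have small character values. By Frobenius's formula and Cauchy–Schwarz, the product of independent random conjugates of $g,h\in G$ has distance at most
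$$\frac12\Big(\sum_{\chi\ne1}\frac{|\chi(g)\chi(h)|^2}{\chi(1)^2}\Big)^{1/2}\tag{7}$$
from uniform. For $G=A_n$, the same bound holds with $S_n$-conjugates and the sum taken over the nonlinear irreducible characters of $S_n$. Conditioning on the classes of $x$ and $y$, it suffices to show that (7), with $g=x^a$ and $h=y^b$, tends to zero in probability.

We use the following results.

* **[LiS2, LiS3]** The sum $\sum_{\chi(1)>1}\chi(1)^{-t}$ tends to $0$ as the group order grows: for $S_n$ and any fixed $t>0$, and for quasisimple groups and any fixed $t>1$.
* **[GLT, Theorem 1.3]** For every $\eta>0$ there is $\delta>0$ such that, in a finite classical or spin group $G$, the inequality $|C_G(g)|\le|G|^\delta$ implies $|\chi(g)|\le\chi(1)^\eta$ for all irreducible $\chi$.
* **A consequence of [LS1, Theorem 1.1].** If at most $n^\alpha$ points lie in cycles of $g\in S_n$ of length at most $K$, then $|\chi(g)|\le\chi(1)^{\alpha+1/K+o(1)}$, uniformly in $g$ and irreducible $\chi$.

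### 5.1. Proof of Theorem D(1)

We may work in the simply connected group $G$, since passing to a quotient does not increase $\Delta$. Passing to subsequences, we may assume that the rank is bounded or tends to infinity.

Let $W$ be the Weyl group, and let $T_w$ be the finite maximal torus associated with $w\in W$. If a class function $f$ depends only on the semisimple part of its argument, then
$$\frac1{|G|}\sum_{g\in G}f(g)=\frac1{|W|}\sum_{w\in W}\frac1{|T_w|}\sum_{t\in T_w}f(t);\tag{8}$$
see [DL, §7] and [NP].

*Bounded rank.* By (8) and Lemma 3.2, $x^a$ and $y^b$ are regular semisimple with probability $1-O(m/q)$. At such elements, (2) has at most $|W|$ nonzero terms, each of absolute value at most $|W|^{1/2}$. So (7) tends to zero. This proves the assertion for $m=o(q)$, which includes $m=|G|^{o(1)}$.

*Unbounded rank.* Now $G$ is classical, with natural module $V$. Let $n=\dim V$ for linear and unitary groups, and let $n$ be the rank otherwise. Let $\mu(g)$ be the largest algebraic multiplicity of an eigenvalue of $g$ on $V$, and put $E=E(q,a)$. We claim that
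$$\mathbb E\,\mu(x^a)=O(\log n+|E|).\tag{9}$$

By (8), we may choose a uniform $w\in W$ and then a uniform $t\in T_w$. The permutation $\pi\in S_n$ underlying $w$ is uniform. The image of $T_w$ on $V$ is a subgroup, of index dividing $q-1$, $q+1$ or $2$, of a product of cyclic groups. This product has one factor of order $q^d-1$ or $q^d+1$ for each $d$-cycle of $\pi$.

If $\lambda$ is the component of $t$ in such a factor, the corresponding eigenvalues form a sublist of the list $\lambda^{\pm q^j}$, $0\le j<d$. Together these account for all but at most one eigenvalue of $t$.

Put $e=d$ or $2d$ according as the factor has order $q^d-1$ or $q^d+1$. Suppose $d\ge3$ and $e\notin E$. Then $r_e$ does not divide the index above, so the $r_e$-part of $\lambda$ is uniform in the Sylow subgroup of its factor. Hence $r_e$ divides the order of $\lambda^a$ with probability at least $1-1/r_e\ge1-1/d$. In that event the elements $\lambda^{aq^j}$, $0\le j<d$, are distinct, and the cycle contributes at most $2$ to any multiplicity. In every case it contributes at most $2d$.

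The expected maximal contribution of a $d$-cycle is therefore at most $4$, except for at most $2|E|+2$ values of $d$, where it is at most $2d$. The expected number of $d$-cycles is $1/d$. Summing over $d$ proves (9).

If $\log m=o(\log|G|)$, Lemma 3.4 gives $|E|=o(n)$. So, with probability tending to one, $\mu(x^a)=o(n)$ and
$$|C_G(x^a)|\le2q^{2\mu(x^a)\dim V}=|G|^{o(1)}.$$
The same holds for $y^b$. By [GLT] with $\eta=\frac18$, the sum in (7) is then at most $\sum_{\chi\ne1}\chi(1)^{-3/2}=o(1)$.

*Sharpness.* Fix $0<\gamma<1$, and take
$$G=\mathrm{SL}_n(2),\qquad m=2^n\prod_{d\le\gamma n}(2^d-1).$$
Then $m\le|G|^\gamma$ for large $n$. By (8), the probability that $x^m=1$ is at least the probability that a uniform permutation of degree $n$ has no cycle longer than $\gamma n$. By Goncharov's theorem this has a positive limit. So $\Delta(G;m,m)\not\to0$. ∎

### 5.2. Proof of Theorem D(2)

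Put $v=\log\log n/\log\log\log n$. Then $L(n)=(\log n)/v$ and $v\log v\sim\log\log n$.

*Equidistribution.* Define $B$ by $\log B=(\frac12-\varepsilon)L(n)$, so that $\log a\le B$. Put $\beta=\frac12-\frac\varepsilon2$, fix an integer $K>12/\varepsilon$, and let $M=a\cdot K!$. An $\ell$-cycle of $x$ can produce cycles of length at most $K$ in $x^a$ only if $\ell\mid M$.

We apply Rankin's trick with $\eta=\log v/\log B=o(1)$. For primes $p\le B$, convexity gives $p^\eta\le1+v\log p/\log B$. The integer $M$ has $O(B)$ prime factors, and those exceeding $B$ satisfy $p^{\eta-1}\le v/B$. Mertens's estimates therefore give
$$\sum_{p\mid M}p^{\eta-1}\le\log\log B+O(v)\le(1+o(1))\log\log n.$$
Consequently
$$\sum_{\substack{\ell\mid M\\ \ell>n^\beta}}\frac1\ell\le n^{-\beta\eta}\prod_{p\mid M}(1-p^{\eta-1})^{-1}\le(\log n)^{1-\beta/(1/2-\varepsilon)+o(1)}=o(1).$$

A uniform $x\in A_n$ has on average at most $2/\ell$ cycles of length $\ell$. So, with probability tending to one, no cycle length exceeding $n^\beta$ divides $M$. The expected number of points in cycles of length at most $n^\beta$ is at most $2n^\beta$.

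Thus, with probability tending to one, at most $n^{1/2-\varepsilon/3}$ points lie in cycles of $x^a$ of length at most $K$. By [LS1], we then have $|\chi(x^a)|\le\chi(1)^{1/2-\varepsilon/4}$ for all irreducible $\chi$. The same holds for $y^b$. The sum in (7) is then at most $\sum_{\chi(1)>1}\chi(1)^{-\varepsilon}=o(1)$.

*Sharpness.* Now define $B$ by $\log B=(\frac12+\frac\varepsilon2)L(n)$, and put
$$m=\prod_{p\le B}p^{\lfloor\log_pn\rfloor}\le n^B.$$
Then $\log\log m\le(\frac12+\varepsilon)L(n)$ for large $n$.

Put $\alpha=\frac12+\frac\varepsilon8$ and $\beta=\frac12+\frac\varepsilon4$. Let $S$ be the set of integers in $(n^\alpha,n^\beta]$ with no prime factor exceeding $B$. Every member of $S$ divides $m$.

Let $\Psi(t,B)$ count the positive integers up to $t$ with no prime factor exceeding $B$. By [CEP], $\Psi(t,B)\ge t\,u^{-(1+o(1))u}$ as $u=\log t/\log B\to\infty$. For $n^\alpha\le t\le n^\beta$ we have $u\to\infty$ and $u\le\kappa v$, where $\kappa=\beta/(\frac12+\frac\varepsilon2)<1$. Partial summation gives
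$$\Lambda:=\sum_{\ell\in S}\frac1\ell\ \ge\ \int_{n^\alpha}^{n^\beta}\frac{\Psi(t,B)}{t^2}\,dt-1\ \ge\ (\log n)^{1-\kappa-o(1)}\to\infty .$$

In $S_n$, the number $Z$ of cycles with length in $S$ satisfies $\mathbb EZ=\Lambda$ and $\mathbb E[Z(Z-1)]\le\Lambda^2$. Hence $\Pr(Z=0)\le1/\Lambda$. In $A_n$ this probability is at most $2/\Lambda$. So, with probability tending to one, $x^m$ and $y^m$ each fix at least $n^\alpha$ points.

Given their sizes, the two fixed sets are independent uniform subsets. The size of their intersection is hypergeometric, with mean at least $n^{\varepsilon/4}$ and variance at most its mean. Hence $x^my^m$ fixes at least $\frac12n^{\varepsilon/4}$ points with probability tending to one. A uniform element of $A_n$ has one fixed point on average. Therefore $\Delta(A_n;m,m)\to1$. ∎
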